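\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{claim}[definition]{Claim}
\newtheorem{conclusion}[definition]{Main conclusion}
\newtheorem*{theorem}{Theorem}
\newtheorem*{fact}{Fact}

\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\n}{\mathbf n}
\newcommand{\res}{{\restriction}}
\DeclareMathOperator{\nor}{nor}
\DeclareMathOperator{\suc}{suc}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Dom}{Dom}

\title{Saccharinity with ccc by limits of trunks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Using an explicit formula for truth values in terms of trunks, we give a short
proof of the Horowitz--Shelah theorem on saccharinity with ccc. For their
non-sweet Suslin ccc forcing notions $\Q$, no large cardinal is needed to get
a model of ZF with an $\omega_1$-sequence of distinct reals in which all sets
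of reals are Borel modulo the non-trivial ideal $I_{\Q,\aleph_1}$. The proof
covers both families of forcing notions and all their parameters.
\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Background}
Solovay \cite{So} made all sets of reals Lebesgue measurable, and gave them
the Baire property, by collapsing an inaccessible cardinal. Shelah
\cite{Sh176} showed that the inaccessible is needed for measure but not for
category. For category he amalgamated forcing notions with a strong chain
condition called sweetness.

\subsection*{Saccharinity}
Kellner and Shelah \cite{KrSh859} found a way to avoid amalgamation: take a
forcing that adds very few generic reals, and iterate it along a homogeneous
linear order. Their forcing is not ccc. Horowitz and Shelah then constructed
ccc examples $\Q^1_\n$ and $\Q^2_\n$, and proved the following.

\begin{theorem}[\cite{HoSh}]
Let $\Q$ be $\Q^1_\n$ or $\Q^2_\n$. If ZFC is consistent, then so is ZF
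together with the statements ``$I_{\Q,\aleph_1}$ is a non-trivial ideal,
modulo which all sets of reals are Borel'' and ``$\omega_1$ injects into the
reals''.
\end{theorem}

We reprove this in its detailed form, Main conclusion 23 of \cite{HoSh}, which
is Main conclusion \ref{main} below. Shelah \cite{Sh1257} has recently
developed a general theory of homogeneous iterations in order to obtain DC as
well. That theory takes the saccharinity of the iterand as a hypothesis. We do
not use it, and DC fails here as it does in \cite{HoSh}.

\subsection*{What is simplified}
We keep the forcing and the model, and replace the two long arguments of
\cite{HoSh}.

The first is the analysis of definable sets. We show (Claim \ref{truth}) that
for each formula $\varphi$ there is a set $W$ in the ground model such that,
for any increasing tuple of the generic reals,
\[
\varphi(\eta_1,\dots,\eta_n)\iff
\forall^\infty m_n\cdots\forall^\infty m_1\
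(\eta_1\res m_1,\dots,\eta_n\res m_n)\in W.
\]
The right side is the required Borel set. The same formula locates the reals
of the model and shows that the ideal is non-trivial. It takes the place of
three separate automorphism arguments and of the analysis of maximal
antichains in quotient forcings. Subiterations along infinite sets are not
needed either.

The second is the proof that a finite iteration adds no further generic real
(Claim 21 of \cite{HoSh}). That proof combines a Baire category argument in a
space of slaloms with an induction over equivalence relations on sets of
slaloms. It is carried out for ``special'' parameters that are ``far'' from
each other, and a further reduction is needed to apply it. We construct the
required null set directly, by counting the possible values of a name one
iterand at a time (Claim \ref{unique}). This works for every parameter.

\subsection*{Sources of the ideas}
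The overall strategy is that of \cite{KrSh859} and \cite{HoSh}. Claims
\ref{basic}, \ref{compat} and \ref{thin}(1),(2) are versions of facts from
\cite{HoSh}, proved again here. The idea that incomparable nodes work on
different scales also comes from there. The counting in Claim \ref{unique}
adapts the preservation argument for $(\rho,\pi)$-linked forcing of Osuga and
Kamo \cite{OsKa}, which Kellner, Shelah and T\u anasie \cite{KST} applied to a
variant of $\Q^2_\n$. Asking which trunks can force a statement is familiar
from the rank analysis of Hechler forcing \cite{BaDo}. Apart from textbook
material, the only result we quote is the standard fact on Suslin forcing
stated in Section 3.

\subsection*{Notation}
$p\le q$ means that $q$ is stronger than $p$. We write $|\nu|$ for the length
of $\nu$, $\unlhd$ for the initial segment relation, and $\forall^\infty$ for
``for all but finitely many''. If $p$ is a tree, then $\lim(p)$ is its set of
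branches and $p^{[\nu]}$ is its set of nodes comparable with $\nu$. In a
linear order, $t>u$ means that $t$ is above every member of the set $u$.

\section{Norms and the forcing notions}

\begin{definition}\label{param}
A \emph{parameter} $\n$ consists of a non-empty tree
$T\subseteq\omega^{<\omega}$ and, for each $\nu\in T$, a positive integer
$\lambda_\nu$, a real $\mu_\nu$ and a function $\nor_\nu$. The set of
successors of $\nu$ is $\suc(\nu)=\{\nu^\frown m:m<\lambda_\nu\}$, and
$\nor_\nu$ is a monotone function from the non-empty subsets of $\suc(\nu)$ to
$[0,\infty)$. Let $\prec$ order $T$ first by length and then
lexicographically, and put
$\lambda_{<\nu}=\prod_{\sigma\prec\nu}\lambda_\sigma$. For every $\nu$ and
every real $k\ge1$ we require:
\begin{enumerate}
\item[(a)] $(|\nu|+1)^2\le\mu_\nu\le\nor_\nu(\suc(\nu))$ and
$2^{\lambda_{<\nu}}\le\mu_\nu\le\lambda_\nu$.
\item[(b)] An intersection of at most $\mu_\nu$ sets of norm
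$\ge k+1/\mu_\nu$ has norm $\ge k$.
\item[(c)] Deleting a point from a set of norm $\ge k+1/\mu_\nu$ leaves a set
of norm $\ge k$.
\item[(d)] A set of norm $\ge1$ has more than $\lambda_\nu/2$ elements.
\end{enumerate}
\end{definition}

These requirements follow from Definition 2 of \cite{HoSh}. By (a),
$\lambda_\nu\ge2$ and $\mu_\nu$ increases along $\prec$. For an example,
choose by $\prec$-recursion integers
$\mu_\nu\ge\max\{(|\nu|+1)^2,2^{\lambda_{<\nu}}\}$ and
$\lambda_\nu\ge\mu_\nu^{\mu_\nu^2}$, and use a logarithmic norm like that of
\cite{KST}:
\[
\nor_\nu(A)=\frac1{\mu_\nu}\log_{\mu_\nu}\frac{\lambda_\nu}{d(A)},
\qquad d(A)=1+|\suc(\nu)\setminus A|.
\]
The operations in (b) and (c) multiply the largest value of $d$ by at most
$\mu_\nu$, and a set of norm $\ge1$ has $d\le\lambda_\nu/4$.

Fix any parameter $\n$ from now on.

\begin{definition}[\cite{HoSh}]
Let $p\subseteq T$ be a perfect tree with trunk $\tr(p)$. The \emph{norms of
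$p$} are the numbers $\nor_\nu(p\cap\suc(\nu))$ for $\tr(p)\unlhd\nu\in p$.
\begin{enumerate}
\item $p\in\Q^1_\n$ if its norms are $\ge2-1/\mu_{\tr(p)}$ and tend to
infinity as $|\nu|\to\infty$.
\item $p\in\Q^2_\n$ if its norms are $\ge1+1/(|\tr(p)|+1)$.
\end{enumerate}
Smaller trees are stronger. The generic real is the union of the trunks in the
generic filter.
\end{definition}

To treat the two cases together, let $\Q$ be either $\Q^2_\n$ or the set of
$p\in\Q^1_\n$ whose norms are $\ge2+1/(|\tr(p)|+1)$. The latter set contains
$p^{[\nu]}$ whenever $p\in\Q^1_\n$ and $\nu\in p$ is long enough. It is
therefore dense, and gives the same null sets, generic reals and iterated
extensions as $\Q^1_\n$. Put $c=1$ in the first case and $c=2$ in the second.

\begin{claim}\label{basic}
\begin{enumerate}
\item Let $p_1,\dots,p_k\in\Q$ contain a node $\nu$ longer than their trunks,
where $1\le k\le\mu_\nu$. Then $\bigcap_jp_j^{[\nu]}$ is a condition with
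trunk $\nu$.
\item If $p\in\Q$ and $\tr(p)\unlhd\nu\in p$, then $\nu^\frown m\in p$ for
some even $m$ and for some odd $m$. Two conditions with the same trunk are
compatible.
\item $\Q$ and $\Q^1_\n$ are Suslin ccc. A generic filter with generic real
$\eta$ consists of the conditions $p$ such that $\eta\in\lim(p)$.
\end{enumerate}
\end{claim}

\begin{proof}
(1) Let $l=|\nu|$. By (a) and (b), the norm of the intersection at any of its
nodes $\sigma\unrhd\nu$ is at least
\[
c+\frac1l-\frac1{\mu_\sigma}\ge c+\frac1l-\frac1{(l+1)^2}\ge c+\frac1{l+1}.
\]
The loss of norm is less than $1$, so convergence to infinity is preserved.

(2) The norm of $p$ at $\nu$ is at least $1+1/\mu_\nu$. By (c) and (d), $\nu$
has more than $\lambda_\nu/2+1$ successors in $p$. So both parities occur.
Also, two conditions with trunk $\nu$ share a successor of $\nu$, and (1)
applies.

(3) The set of conditions and the order are Borel, and (2) gives ccc. By (1),
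two conditions are compatible iff their intersection is infinite, which is a
Borel relation. A condition outside a generic filter is incompatible with a
member of it, and so does not have $\eta$ as a branch.
\end{proof}

\section{The iteration}

Let $L$ be a \emph{homogeneous} linear order. By this we mean that $L$ is
dense without endpoints and that every increasing map between finite subsets
extends to an automorphism. The orders used in \cite{HoSh} are of this kind.
So is every ordered field, as piecewise linear maps show.

\begin{definition}
For finite $u\subseteq L$, let $\PP_u$ be the iteration of $\Q$ along $u$,
with generic reals $\dot\eta_t$ $(t\in u)$. A condition $p$ is a partial
function on $u$, and $p(t)$ is a name for a member of $\Q$, written as a
$\Q$-valued Borel function of the earlier generic reals. Let
$\PP=\bigcup_u\PP_u$.
\end{definition}

\begin{fact}[\cite{JuSh292}]
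If $\mathbb R\lessdot\mathbb R'$ and $\Q$ is Suslin ccc, then
$\mathbb R*\dot\Q\lessdot\mathbb R'*\dot\Q$, where $\dot\Q$ is interpreted in
the respective extensions.
\end{fact}

The reason is that predensity of a countable subset of $\Q$ is $\Pi^1_1$,
hence absolute. By induction on $|v|$ we get $\PP_u\lessdot\PP_v$ for
$u\subseteq v$, and so $\PP_u\lessdot\PP$.

The letters $u,v,w$ denote finite subsets of $L$. We identify a function on
$u$ with the tuple of its values, listed in the order of $u$. For a generic
$G\subseteq\PP$ put
\begin{gather*}
G_u=G\cap\PP_u,\qquad \bar\eta_u=(\eta_t:t\in u),\qquad
V_u=V[G_u]=V[\bar\eta_u],\\
X=\{\eta_t:t\in L\},\qquad {<_X}=\{(\eta_s,\eta_t):s<t\}.
\end{gather*}
If $t>u$, then $\eta_t$ is $\Q$-generic over $V_u$. An automorphism of $L$
acts on $\PP$ by renaming coordinates, and it fixes the canonical names of $X$
and $<_X$.

\begin{definition}
\begin{enumerate}
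\item A condition $p$ is \emph{determined} if $p\in\PP_{\Dom(p)}$ and, for
each $t\in\Dom(p)$, the part of $p$ below $t$ forces a value $\tr_p(t)$ for
the trunk of $p(t)$.
\item For $u\subseteq v$ and $p\in\PP_v$, let $W(p,u,v)$ be the set of tuples
$\tr_q\res u$, where $q\ge p$ is determined and has domain $v$.
\item For $W\subseteq T^n$, let $B(W)$ be the set of
$(x_1,\dots,x_n)\in\lim(T)^n$ such that
\[
\forall^\infty m_n\cdots\forall^\infty m_1\
(x_1\res m_1,\dots,x_n\res m_n)\in W.
\]
\end{enumerate}
\end{definition}

Membership in $B(W)$ is arithmetical in $W$ and $T$, hence absolute. Clearly
$B(W)\cap B(W')=B(W\cap W')$ and $B(\emptyset)=\emptyset$.

\begin{claim}\label{limit}
If $u\subseteq v$ and $p\in G_v$, then $\bar\eta_u\in B(W(p,u,v))$. In
particular, every $p\in\PP_v$ has determined extensions with domain $v$ all of
whose trunks are as long as we wish.
\end{claim}

\begin{proof}
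It suffices to treat $u=v$, since the general case follows by dropping vacuous
quantifiers. We use induction on $|v|$, the empty case being trivial. Let
$t=\max v$ and $w=v\setminus\{t\}$. Extending $p$ within $G_v$, we may assume
that $t\in\Dom(p)$.

For all large $m$, the node $\nu=\eta_t\res m$ belongs to $p(t)[G]$ and is
longer than its trunk. Fix such an $m$, and take $p'\in G_w$ that extends
$p\res w$ and forces this about $\nu$. If $q\ge p'$ is determined with domain
$w$, then adding a name for $p(t)^{[\nu]}$ at coordinate $t$ gives a
determined extension of $p$. Hence
\[
W(p',w,w)\times\{\nu\}\subseteq W(p,v,v).
\]
The induction hypothesis for $p'$ now supplies the remaining quantifiers.
\end{proof}

\begin{claim}\label{compat}
Determined conditions $p,q$ are compatible if $\tr_p$ and $\tr_q$ agree on
$\Dom(p)\cap\Dom(q)$. Consequently $\PP$ is ccc.
\end{claim}

\begin{proof}
Build a common extension along $\Dom(p)\cup\Dom(q)$ in increasing order. At a
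coordinate used by only one condition, copy its entry. At a common coordinate
$t$, the part already built forces that $p(t)$ and $q(t)$ have the same trunk,
so by Claim \ref{basic}(2) there is a name for a common extension. Since
determined conditions are dense, ccc follows by the $\Delta$-system lemma.
\end{proof}

From now on, formulas may mention $V$ and may have parameters from
$V\cup\{X,<_X\}$. For a formula $\varphi(x_1,\dots,x_n)$ define, in $V$,
\[
W_\varphi=\{\tr_p\res u:\ p\text{ is determined},\ u\in[\Dom(p)]^n,\
p\Vdash_\PP\varphi(\dot\eta_t:t\in u)\}.
\]

\begin{claim}\label{truth}
For every $u\in[L]^n$, we have $V[G]\models\varphi(\bar\eta_u)$ iff
$\bar\eta_u\in B(W_\varphi)$.
\end{claim}

\begin{proof}
If $\varphi(\bar\eta_u)$ holds, it is forced by some $p\in G_v$ with
$v\supseteq u$. Then $W(p,u,v)\subseteq W_\varphi$, so
$\bar\eta_u\in B(W_\varphi)$ by Claim \ref{limit}. The same applies to
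$\neg\varphi$. It is therefore enough to show that $W_\varphi$ and
$W_{\neg\varphi}$ are disjoint.

Suppose that $(p,u)$ puts a tuple in $W_\varphi$ and that $(q,u')$ puts the
same tuple in $W_{\neg\varphi}$. By homogeneity, some automorphism $\pi$ maps
$u'$ onto $u$ and maps the rest of $\Dom(q)$ outside $\Dom(p)$. Then $p$ and
$\pi(q)$ force contradictory statements, yet they are compatible by Claim
\ref{compat}.
\end{proof}

\section{The ideal and thin sets}

\begin{definition}
\begin{enumerate}
\item A set $Z\subseteq\omega^\omega$ is \emph{null} if the conditions
$q\in\Q$ with $\lim(q)\cap Z=\emptyset$ are dense. The ideal
$I_{\Q,\aleph_1}$ is the least family that contains the null sets and is
closed under unions of at most $\aleph_1$ sets.
\item A set $S\subseteq T$ is \emph{thin} if
$|S\cap\suc(\nu)|/\mu_\nu\to0$ as $|\nu|\to\infty$. Put
\[
Z_S=\{x\in\lim(T):x\res m\in S\text{ for infinitely many }m\}.
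\]
\end{enumerate}
\end{definition}

\begin{claim}\label{thin}
\begin{enumerate}
\item (ZF) If $S$ is thin, the conditions $q$ with $q\cap S$ finite are dense.
So $Z_S$ is null, and no member of $Z_S$ is generic over a model containing
$S$.
\item If $\eta$ is $\Q$-generic over a model $M$, there is a thin set
$S(\eta)$, computed from $\eta$ and $T$ alone, such that
$\lim(T)\cap M\subseteq Z_{S(\eta)}$.
\item $\Q$ is not $\sigma$-centered, and hence not sweet.
\end{enumerate}
\end{claim}

\begin{proof}
(1) Given $p$, choose $\nu\in p$ longer than $\tr(p)$ and so long that
$|S\cap\suc(\sigma)|\le\mu_\sigma$ for all $\sigma\unrhd\nu$. For these
$\sigma$, (a) and (c) show that $\suc(\sigma)\setminus S$ has norm at least
$\mu_\sigma-1\ge3$. So the tree with trunk $\nu$ and these successor sets is a
condition. It has only finitely many nodes in $S$, and it is compatible with
$p^{[\nu]}$.

(2) Let $f(k)$ be the number of even entries of $\eta$ between its $k$th and
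$(k+1)$st odd entries. By Claim \ref{basic}(2), the trunk of a condition can
be continued with any finite pattern of parities. So $f$ is a Cohen real over
$M$, and agrees infinitely often with each $x\in\omega^\omega\cap M$. Take
$S(\eta)=T\cap\{\nu^\frown f(|\nu|):\nu\in T\}$.

(3) Suppose that $\Q=\bigcup_kC_k$, where each $C_k$ is centered and is listed
infinitely often. The levels of $T$ are finite, so some node $\sigma_k$ of
length $k$ belongs to every member of $C_k$. The thin set
$\{\sigma_k:k<\omega\}$ contradicts (1). A sweet forcing \cite{Sh176} has a
dense subset that is a countable union of directed sets, so it is
$\sigma$-centered.
\end{proof}

\section{No other generic reals}

\begin{claim}\label{unique}
If $\rho\in\lim(T)\cap V_u$ and $\rho\ne\eta_t$ for all $t\in u$, then
$\rho\in Z_S$ for some thin $S\in V$.
\end{claim}

\begin{proof}
Choose a node $\tau\unlhd\rho$ and a condition $p_*\in G_u$ forcing that no
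$\dot\eta_t$ $(t\in u)$ extends $\tau$. Let $\dot\rho$ be a $\PP_u$-name for
$\rho$ that is forced to be a branch of $T$ through $\tau$. Work in $V$.

Fix $l>|\tau|$. Let $F$ be the set of nodes of length $l+1$ extending $\tau$.
Let $\nu_l$ be the $\prec$-first node of length $l$ extending $\tau$, and put
$a_l=\lambda_{<\nu_l}$. Call a member of $\Q$ \emph{$l$-short} if its trunk is
incomparable with $\tau$ and has length less than $l$. Call a member of
$\PP_v$ \emph{$l$-short} if it is determined, has domain $v$, and all its
trunks are of this kind.

\smallskip
$(*)_1$ \emph{In any extension of $V$, the $l$-short members of $\Q$ are
covered by at most $a_l$ sets, in each of which any $2^{|F|}$ or fewer
conditions have a common extension.}
\smallskip

Among the nodes incomparable with $\tau$, let $E$ consist of those of length
$l+1$ to the left of $\tau$ and those of length $l$ to the right of $\tau$.
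For any $\nu$, the number of nodes whose immediate predecessor is $\prec\nu$
is $\sum_{\sigma\prec\nu}\lambda_\sigma\le\lambda_{<\nu}$. We use this twice.
The immediate predecessors of members of $E$ are $\prec\nu_l$, so
$|E|\le a_l$. The immediate predecessors of members of $F$ are $\prec\sigma$
for each $\sigma\in E$, so $2^{|F|}\le2^{\lambda_{<\sigma}}\le\mu_\sigma$.

The trunk of an $l$-short condition lies on one side of $\tau$, so the
condition contains some $\sigma\in E$, and $\sigma$ is longer than the trunk.
Group the conditions according to $\sigma$ and apply Claim \ref{basic}(1).
This proves $(*)_1$.

\smallskip
$(*)_2$ \emph{Let $\dot Y$ be a $\PP_v$-name for a subset of $F$ of size at
most $k$. There is $Y\subseteq F$ of size at most $ka_l^{|v|}$ such that every
$l$-short $p\in\PP_v$ has an extension forcing $\dot Y\subseteq Y$.}
\smallskip

We use induction on $|v|$, for all $k$ at once. The empty case is trivial. Let
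$t=\max v$ and $w=v\setminus\{t\}$. In a $\PP_w$-extension, regard $\dot Y$ as
a $\Q$-name. For each set $C$ from $(*)_1$ there is $Y_C\subseteq F$ of size
at most $k$ such that no member of $C$ forces $\dot Y\ne Y_C$. Otherwise at
most $2^{|F|}$ members of $C$ would together exclude every possible value of
$\dot Y$, although they have a common extension.

Let $\dot Y'$ be a $\PP_w$-name for $\bigcup_CY_C$, a set of size at most
$ka_l$, and let $Y$ be given by the induction hypothesis for $\dot Y'$. If
$p\in\PP_v$ is $l$-short, some extension of $p\res w$ forces
$\dot Y'\subseteq Y$. It also forces that $p(t)$ lies in some $C$, and hence
that $p(t)$ has an extension forcing $\dot Y\subseteq\dot Y'$. This proves
$(*)_2$.

\smallskip
For each $l>|\tau|$, apply $(*)_2$ to $\{\dot\rho\res(l+1)\}$ to get a set
$S_l$ of size at most $a_l^{|u|}$. A node $\nu$ with a successor in $S_l$ has
$\mu_\nu\ge2^{a_l}$, and $a_l\to\infty$. So $S=\bigcup_lS_l$ is thin.

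By Claim \ref{limit}, every extension of $p_*$ in $\PP_u$ has a determined
extension $p$ with domain $u$ whose trunks are longer than $\tau$. These
trunks are incomparable with $\tau$, by the choice of $p_*$. So for all large
$l$, the condition $p$ is $l$-short and has an extension forcing
$\dot\rho\res(l+1)\in S$. Hence $p_*\Vdash\dot\rho\in Z_S$.
\end{proof}

\section{The measurability theorem}

\begin{conclusion}\label{main}
Assume that $V\models\mathrm{ZFC}+\mathrm{CH}$, that
$\aleph_1<\kappa=\kappa^{\aleph_0}$, and that the homogeneous order $L$ has
cardinality $\kappa$. Let $G\subseteq\PP$ be generic. Let $N$ be the class of
sets hereditarily definable in $V[G]$ from finitely many members of
$V\cup X\cup\{X,<_X\}$, and let $I$ be $I_{\Q,\aleph_1}$ as computed in $N$.
Then $\PP$ is ccc, has cardinality $\kappa$ and forces $2^{\aleph_0}=\kappa$.
Moreover:
\begin{enumerate}
\item[$(\alpha)$] $N\models\mathrm{ZF}+\neg\mathrm{AC}_{\aleph_0}$, and the
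reals of $N$ are exactly those of the models $V_u$.
\item[$(\beta)$] In $N$, for every $A\subseteq\omega^\omega$ there is an
$F_\sigma$ set $B$ with $A\mathbin\triangle B\in I$.
\item[$(\gamma)$] In $N$, $\omega^\omega\setminus X\in I$.
\item[$(\delta)$] If $J$ is a proper initial segment of $L$, then
$\{\eta_s:s\in J\}$ is contained in a null set of $N$.
\item[$(\epsilon)$] $X\notin I$, so $I$ is non-trivial.
\item[$(\zeta)$] $\aleph_1^N=\aleph_1^V$, and $N$ contains an
$\omega_1$-sequence of distinct reals.
\end{enumerate}
\end{conclusion}

\begin{proof}
Claim \ref{compat} gives ccc. Each $\PP_u$ has size at most $2^{\aleph_0}$, so
$|\PP|=\kappa$. The $\eta_t$ are distinct, and there are
$\kappa^{\aleph_0}=\kappa$ nice names for reals, so $2^{\aleph_0}=\kappa$ in
$V[G]$. By the usual argument for hereditarily definable sets, $N$ is a
transitive model of ZF. It contains $X$ and $<_X$ and includes every $V_u$.

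\smallskip
\emph{Clause $(\zeta)$.} This follows from ccc and
$V\subseteq N\subseteq V[G]$.

\smallskip
\emph{Clause $(\alpha)$.} Let $y=\{k<\omega:\varphi(k,\bar\eta_u)\}$. The
sequence $(W_{\varphi(k,\cdot)}:k<\omega)$ is in $V$, so by Claim \ref{truth},
\[
y=\{k:\bar\eta_u\in B(W_{\varphi(k,\cdot)})\}\in V_u.
\]
The members of $X$ are generic over $V$, so $X\cap V_u$ is finite by Claims
\ref{unique} and \ref{thin}(1). An $\omega$-sequence of reals is coded by one
real. Hence in $N$ the infinite set $X$ has no countably infinite subset, and
$\mathrm{AC}_{\aleph_0}$ fails.

\smallskip
\emph{Clause $(\gamma)$.} Using CH, list the thin sets of $V$ as
$(S_\xi:\xi<\omega_1)\in V$. By $(\alpha)$ and Claim \ref{unique}, in $N$ the
null sets $Z_{S_\xi}$ cover $\lim(T)\setminus X$. The complement of $\lim(T)$
is null too.

\smallskip
\emph{Clause $(\delta)$.} Take $t\in L\setminus J$. For each $s\in J$, the
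real $\eta_t$ is generic over $V[\eta_s]$. So $\eta_s\in Z_{S(\eta_t)}$ by
Claim \ref{thin}(2).

\smallskip
\emph{Clause $(\beta)$.} Let $A=\{x:V[G]\models\varphi(\bar\eta_u,x)\}$, and
put
\[
B=\{x:(\bar\eta_u,x)\in B(W_\varphi)\}.
\]
The outermost quantifier belongs to $x$, so
$B=\{x\in\lim(T):\forall^\infty m\ x\res m\in U\}$ for some $U\subseteq T$ in
$V_u$. Thus $B$ is an $F_\sigma$ set coded in $V_u$. By Claim \ref{truth},
\begin{equation}\tag{$\dagger$}
\eta_t\in A\iff\eta_t\in B\qquad\text{for all }t>u.
\end{equation}
So $A\mathbin\triangle B\in I$ in $N$, by $(\gamma)$ and $(\delta)$.

\smallskip
\emph{Clause $(\epsilon)$.} Call a set of reals $A\in N$ \emph{bounded} if
$A\cap X$ has an upper bound in $(X,<_X)$. We first prove the following.

\smallskip
$(*)$ \emph{If $A\in N$ is a set of reals definable from $\bar\eta_u$, and
$\eta_t\in A$ for some $t>u$, then $A$ is neither bounded nor null in $N$.}
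\smallskip

Take $B$ as in $(\dagger)$. Since $\eta_t\in B$ is generic over $V_u$, some
$p\in\Q\cap V_u$ forces over $V_u$ that the generic real is in $B$. Let
$q\ge p$ be any member of $\Q\cap N$. By $(\alpha)$, $q$ is the value of a
$\PP_v$-name for a member of $\Q$, for some $v\supseteq u$. Any condition in
$\PP$ can be extended by placing this name at a new coordinate $r>v$, as high
as we like. So $\eta_r\in\lim(q)$ for cofinally many $r>v$. Each such $\eta_r$
is generic over $V_u$ and lies in $\lim(p)$. It is therefore in $B$, and by
$(\dagger)$ in $A$. Thus $A\cap\lim(q)$ is unbounded for every $q\ge p$ in
$N$, which proves $(*)$.

By $(*)$, the null sets of $N$ are bounded. Now let
$(A_\xi:\xi<\omega_1)\in N$ be a sequence of bounded sets, definable from
$\bar\eta_u$. Each $A_\xi$ is then definable from the same $\bar\eta_u$, since
$\xi\in V$. By $(*)$, no $A_\xi$ contains an $\eta_t$ with $t>u$, so the union
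is bounded. Hence every member of $I$ is bounded, while $X$ is not.
\end{proof}

The theorem in the introduction follows. Start with a model of
$\mathrm{ZFC}+\mathrm{CH}$, take $\kappa=\aleph_2$, and let $L$ be the order
of an ordered field of that size. Since the consistency of ZF implies that of
ZFC, this is an equiconsistency.

\section{Generic reals in the full extension}

The statement in \cite{HoSh} also remarks that $X$ and $<_X$ can be defined in
terms of genericity. Inside $N$ this is immediate from $(\alpha)$ and Claims
\ref{thin} and \ref{unique}. We show that the definitions are correct even in
$V[G]$, so that the parameters $X$ and $<_X$ can be omitted from the
definition of $N$. Nothing above depends on this section.

\begin{claim}
In $V[G]$, $X$ is the set of all $\Q$-generic reals over $V$. For distinct
$x,y\in X$, we have $x<_Xy$ iff $x$ is not generic over $V[y]$.
\end{claim}

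\begin{proof}
If $s<t$, then $\eta_t$ is generic over $V[\eta_s]$, while
$\eta_s\in Z_{S(\eta_t)}$ is not generic over $V[\eta_t]$. This gives the
second statement.

For the first, let $\dot\rho$ name a branch of $T$, with
$\rho=\dot\rho[G]\notin X$. By ccc there is a countable $J\subseteq L$ in $V$
such that each $\dot\rho\res m$ is decided by a maximal antichain contained in
$\bigcup_{w\subseteq J}\PP_w$. Let $R_v\in V_v$ be the set of $\sigma\in T$
such that no member of $G_v$ forces $\sigma\ntrianglelefteq\dot\rho$ in $\PP$.
As $T$ is finitely branching, $R_v$ is a tree without maximal nodes. It has
$\rho$ as a branch.

We check that $R_u\subseteq R_v$ for $u=v\cap J$. Let $\sigma\in R_u$ and
$q\in G_v$. Since $\sigma\in R_u$, forcing with $\PP/G_u$ below a suitable
condition gives a generic $H\subseteq\PP$ with $H_u=G_u$ and
$\sigma\unlhd\dot\rho[H]$. Some $p\in H_w$ with $u\subseteq w\subseteq J$
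forces $\sigma\unlhd\dot\rho$. By Claim \ref{limit} for $H$ and for $G$,
\[
\bar\eta_u\in B(W(p,u,w))\cap B(W(q,u,v)).
\]
So $W(p,u,w)$ meets $W(q,u,v)$. Since $v\cap w=u$, Claim \ref{compat} shows
that $p$ and $q$ are compatible. Thus $\sigma\in R_v$.

For each finite $u\subseteq J$, choose an initial segment of $\rho$ extended
by no $\eta_t$ $(t\in u)$, and let $\rho_u\in V_u$ be the leftmost branch of
$R_u$ through it. By Claim \ref{unique}, $\rho_u\in Z_{S_u}$ for a thin
$S_u\in V$. By ccc, all the $S_u$ belong to one family of thin sets that is
countable in $V$. Finite unions of thin sets are thin, so diagonalization
gives a thin $S\in V$ with every $S_u\setminus S$ finite. Then $R_v\cap S$ is
infinite for every $v$.

If $\rho\notin Z_S$, a member of some $G_v$ forces a bound on the lengths of
the initial segments of $\dot\rho$ that lie in $S$. This makes $R_v\cap S$
finite. Hence $\rho\in Z_S$, and $\rho$ is not generic over $V$.
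\end{proof}

\end{document}
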